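\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{result}{Main result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Tower systems with an optimal number of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aliste-Prieto and Coronel proved that the hull of an aperiodic linearly repetitive Delone set in $\RR^d$ has a tower system with positive transition matrices of bounded size and norm. We show that $O(L^d)$ boxes per level suffice, where $L$ is the repetitivity constant, and that this order is optimal. The norms are $O((L\log L)^{2d})$ in general, and optimal up to logarithms when the repulsion constant is bounded. Linear repetitivity is not needed to bound the number of boxes: it is enough that, for arbitrarily large $r$, all patches of radius $r$ occur in a bounded number of balls of radius $r$. In dimension one this is nonsuperlinear complexity. In every higher dimension we show that complexity $O(r^d)$ is not enough.
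\end{abstract}

\section{Introduction}

The atoms of a quasicrystal are usually modeled by an aperiodic Delone set $X\subseteq\RR^d$. Among the most ordered of these sets are the linearly repetitive ones of Lagarias and Pleasants \cite{LP}, in which every patch of radius $S$ can be found in every ball of radius $LS$. Much of their theory, surveyed in \cite{ACCDP}, rests on hierarchical descriptions of the hull $\Omega$ of $X$.

Such descriptions come from symbolic dynamics. A linearly recurrent subshift has nested Kakutani--Rohlin partitions whose transition matrices are positive and range over a finite set \cite{Du}. If one only asks for a bounded number of towers, much less is needed. Donoso, Durand, Maass and Petite \cite{DDMP} showed that this holds for every minimal subshift whose complexity satisfies $\liminf p(n)/n<\infty$; see also \cite{Es}.

In $\RR^d$ the role of these partitions is played by the tower systems of Bellissard, Benedetti and Gambaudo \cite{BBG}. The first of the two results above was extended to this setting by Aliste-Prieto and Coronel.

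\begin{theorem}[\cite{AC}]\label{thm:AC}
The hull of an aperiodic linearly repetitive Delone set has a tower system with at most $M$ boxes at each level, in which every box crosses all boxes of the previous level and makes at most $M$ crossings in total. Here $M$ does not depend on the level.
\end{theorem}

Following the constants through their proof gives $M=O(L^{5d})$, and a direct count of patches lowers the number of boxes to $O(L^{3d})$. We ask how many boxes are really needed, and what hypothesis keeps their number bounded.

Throughout, $C$ and $c$ denote positive constants that depend only on $d$. The first answer involves the repulsion constant $A$ of $X$, for which distinct occurrences of a patch of large radius $S$ are at least $S/A$ apart. One may always take $A\le L$. A tower system is called generating if its levels eventually determine every patch; the systems of \cite{AC} have this property.

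\begin{result}[\emph{cf.} Theorems \ref{thm:LR} and \ref{thm:sharp}]
Let $X$ be aperiodic and linearly repetitive with constant $L\ge2$. Then $\Omega$ has a generating tower system such that
\begin{enumerate}[(i)]
\item each level has at most $CL^d$ boxes;
\item every box crosses all boxes of the previous level, and makes at most $C(AL\log^2L)^d\le C(L\log L)^{2d}$ crossings in total.
\end{enumerate}
For every large $L$ there is such a set, with $A\le C$, for which every generating tower system has at least $cL^d$ boxes at all large levels.
\end{result}

Thus (i) is optimal up to the constant, and (ii) is optimal up to logarithms among sets with bounded repulsion constant. For unrestricted $A$ we do not determine the optimal number of crossings. It lies between $cL^d$ and $C(L\log L)^{2d}$.

For the second answer, let $N_X(r)$ be the least number of balls of radius $r$ that together contain the center of a copy of every patch of radius $r$. Linear repetitivity gives $N_X(r)\le CL^d$ for large $r$.

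\begin{result}[\emph{cf.} Theorems \ref{thm:rank} and \ref{thm:counter}]
Let $X$ be aperiodic and repetitive, with $N=\liminf_{r\to\infty}N_X(r)<\infty$. Then $\Omega$ has a generating tower system with positive transition matrices and at most $CN$ boxes at each level. On the other hand, for each $d\ge2$ there is an aperiodic repetitive Delone set with $O(r^d)$ patches of radius $r$ such that the number of boxes tends to infinity in every generating tower system.
\end{result}

For $d=1$ the hypothesis $N<\infty$ is that of \cite{DDMP}. So their theorem has a counterpart in every dimension, with a linear bound, although its literal extension in terms of complexity is false. As an application we bound the number of ergodic measures and the rank of the frequency module by $CN$. The counterexample has infinite-dimensional top cohomology, which cannot happen for linear complexity when $d=1$ \cite{Ju}; compare Julien's problem in \cite{Ad}.

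The construction in \cite{AC} takes Voronoi cells around the occurrences of a single patch, and the number of cell types is large because the return vectors can be very uneven. We use many patches and select among them by random priorities. This device is known for words, as winnowing \cite{SWA} and in the synchronizing sets of Kempa and Kociumaka \cite{KK}, where periodic fragments are treated separately. In $\RR^d$ a region can be periodic along a lattice of any rank, and the main work is to handle all ranks with only a constant loss. We also use the ruling set algorithm of \cite{AGLP}. The quantity $N_X(r)$ is a fixed-scale analog of the size of a string attractor \cite{KP}. For finite two-dimensional arrays, that size is already known to behave differently from normalized complexity \cite{RSU}.

Section \ref{sec:back} fixes notation. In Section \ref{sec:towers} we construct the tower systems, assuming a partition theorem that is proved in Section \ref{sec:blocks}. Section \ref{sec:func} contains the application, together with a lower bound for the number of boxes. The two examples are in Section \ref{sec:examples}.

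\section{Background}\label{sec:back}

\subsection{Delone sets.}
We write $B(x,\rho)$ for the closed Euclidean ball. A \emph{Delone set} is a uniformly discrete and relatively dense subset of $\RR^d$. A \emph{colored set} is a map $\omega:\RR^d\to\mathcal A\cup\{0\}$, with $\mathcal A$ finite, whose support $\{\omega\ne0\}$ is a Delone set. We identify a Delone set with its indicator function. For arbitrary $x,y\in\RR^d$, put
\[
x\sim_\rho y\quad\text{if}\quad \omega(x+z)=\omega(y+z)\ \text{ whenever } |z|\le\rho .
\]
The class of $x$ is the \emph{$\rho$-patch} at $x$. All our sets have finite local complexity: for each $\rho$, the support meets finitely many classes. The number of these classes is the \emph{complexity}.

Let $M_X(S)$ be the least $M$ such that, for every $p\in X$, every ball of radius $M$ contains a point $q\sim_Sp$. The set $X$ is \emph{repetitive} if $M_X$ is finite. It is \emph{linearly repetitive with constant $L\ge 2$} if $M_X(S)\le LS$ for all large $S$. It is \emph{aperiodic} if $X+v\neq X$ for all $v\ne0$.

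The \emph{hull} $\Omega$ of a repetitive set $X$ consists of the Delone sets with the same patches as $X$. It carries the usual compact topology and the translation action. The \emph{canonical transversal} is $\Omega^0=\{Y\in\Omega:0\in Y\}$. We refer to \cite[Section 2]{AC} for local transversals and transverse measures. Every nonempty clopen subset of $\Omega^0$ is a local transversal.

\subsection{Covering numbers and repulsion.}
The \emph{covering number} $N_\omega(r)$ is the least number of balls of radius $r$ such that every $x\in\RR^d$ is $\sim_r$-equivalent to a point of one of them. A number $A\ge1$ is a \emph{repulsion constant} for $X$ if, for all large $S$, distinct points $p\sim_Sq$ of $X$ satisfy $|p-q|\ge S/A$. The repulsion property below is well known; see for instance \cite{Le}.

\begin{lemma}\label{lem:basic}
Let $X$ be aperiodic and repetitive. If $p\sim_Sq$ are distinct points of $X$ and $S\ge M_X(D)$, then $|p-q|>D$. If $X$ is linearly repetitive with constant $L$, then $L$ is a repulsion constant, and $N_X(r)\le CL^d$ for all large $r$.
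\end{lemma}
\begin{proof}
Suppose that $v=q-p$ has length at most $D$. Given $z\in X$, choose $z'\sim_Dz$ in $B(p,S)$. Then $z'+v\in X$, and hence $z+v\in X$. So $X+v\subseteq X$. Exchanging $p$ and $q$ gives $X+v=X$, a contradiction. Taking $D=S/L$ shows that $L$ is a repulsion constant.

For large $r$, every $x\in\RR^d$ is within $r$ of a point of $X$, whose $2r$-patch occurs in $B(0,2Lr)$. So $x$ is $\sim_r$-equivalent to a point of $B(0,(2L+1)r)$. This ball is covered by $CL^d$ balls of radius $r$.
\end{proof}

\begin{remark}
Suppose that $d=1$ and that the gaps of $X$ spell a sequence in an infinite minimal subshift of complexity $p(n)$. Then $\liminf N_X(r)<\infty$ if and only if $\liminf p(n)/n<\infty$. One direction holds because $N$ balls of radius $r$ contain $O(Nr)$ points. For the other, mark the first occurrence of each word of length $n$ in a one-sided sequence of the subshift. A word of length $2n$ that covers a marked occurrence is itself at its first occurrence. So the marked positions can be covered by $O(p(2n)/n)$ intervals of length $n$.
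\end{remark}

\section{Tower systems}\label{sec:towers}

In this section $X$ is aperiodic and repetitive.

\subsection{Box decompositions and local tilings.}
Let $C_1,\dots,C_t$ be local transversals and $D_1,\dots,D_t$ bounded open sets containing $0$. Put $C_i[D_i]=\{Y-x:Y\in C_i,\ x\in D_i\}$. By \cite[Lemma 3.1]{AC}, these sets form a \emph{box decomposition} of $\Omega$ exactly when, for every $Y\in\Omega$, the sets $\overline{D_i}+v$ with $Y-v\in C_i$ tile $\RR^d$. We call $i$ the \emph{type} and $v$ the \emph{puncture} of such a tile. As in \cite{AC}, tiles need not be connected.

A decomposition with tilings $\T'$ is \emph{zoomed out} of one with tilings $\T$ if:
\begin{enumerate}[(a)]
\item each tile of $\T'$ is a union of tiles of $\T$, one of which lies in its interior;
\item the type of a tile of $\T'$ determines the types and relative positions of all tiles of $\T$ that meet it;
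\item every puncture of $\T'$ is a puncture of $\T$.
\end{enumerate}
These are conditions (Z.1)--(Z.5) of \cite{AC} in the language of tilings, with (Z.3) in the form in which it is verified and used there.

A \emph{tower system} is a sequence of box decompositions $\{C_{n,i}[D_{n,i}]\}_{i=1}^{t_n}$, each zoomed out of the preceding one. The $(i,j)$ entry of its \emph{transition matrix} $M_n$ is the number of tiles of level $n-1$ and type $j$ in a tile of level $n$ and type $i$. The row sums of $M_n$ are the numbers of crossings.

We call the system \emph{generating} if, for every $S$ and all large $n$, the type of a tile of level $n$ determines the Delone set within distance $S$ of the tile. For the systems of \cite{AC} this is checked in Section 6 of that paper. Without this condition a tower system may describe only a factor of $\Omega$.

We shall work with $X$ alone. A \emph{local tiling of radius $R$} is a tiling of $\RR^d$ with finitely many types, with the following properties. Each tile is a union of Voronoi cells of $X$, has diameter at most $R$, and is punctured at one of its points of $X$. Punctured tiles of the same type are translates of each other. Finally, if $x\sim_Ry$, then translation by $y-x$ carries each tile containing $x$ to a tile of the same type.

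A local tiling induces a tiling for each $Y\in\Omega$, and hence a box decomposition. Here $C_i\subseteq\Omega^0$ is the clopen set of those $Y$ with a tile of type $i$ punctured at $0$, and $D_i$ is the interior of that tile. The Voronoi tiling of $X$ is a local tiling of any sufficiently large radius.

\subsection{Zooming out.}
The number of boxes will be controlled by the following theorem.

\begin{theorem}\label{thm:blocks}
There is $\varepsilon=\varepsilon(d)>0$ with the following property. Let $r>0$, and let $\omega$ be a colored set whose support $Z$ meets every ball of radius $\varepsilon r$. Then $Z$ can be partitioned into \emph{blocks} of diameter at most $r$ so that:
\begin{enumerate}[(i)]
\item if $x\in Z$ and $x\sim_ry$, then translation by $y-x$ carries the block of $x$ onto the block of $y$;
\item up to translation, there are at most $CN_\omega(r)$ colored blocks.
\end{enumerate}
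\end{theorem}

We postpone the proof to Section \ref{sec:blocks}. A block may be very small, so we first group the tiles of the previous level into cells, each containing all types.

Fix a local tiling $\T$ of radius $R$, and let $P$ be the set of punctures of its tiles of type $1$. Choose a number $s$ and an integer $b\ge1$, and define $w$, as follows:
\begin{equation}\label{eq:sb}
s\ge10\max\{R,M_X(10R)\},\qquad \#(P/\!\sim_s)\le2^b,\qquad w=4(b+1)s.
\end{equation}
Every ball of radius $s/10$ then contains a puncture of each type.

\begin{lemma}\label{lem:cells}
There are a set $Z\subseteq P$ and a partition of the tiles of $\T$ into \emph{cells} $K(z)\subseteq B(z,w)$, $z\in Z$, such that:
\begin{enumerate}[(i)]
\item $Z$ meets every ball of radius $w$, and two points of $Z$ at distance at most $s$ are $\sim_s$-equivalent;
\item $K(z)$ contains a tile of each type, and the tile punctured at $z$ lies in its interior;
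\item the $w$-patch at a point $z$ determines whether $z\in Z$. If so, it also determines $K(z)$, the tiles of $\T$ meeting $K(z)$, and $X$ within distance $s$ of $K(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We obtain $Z$ by the procedure of \cite{AGLP}. Label the $\sim_s$-classes in $P$ by distinct strings of $b$ bits, and put $P_0=P$. To form $P_j$, delete from $P_{j-1}$ every point whose $j$th bit is $1$ and which is within distance $s$ of a point of $P_{j-1}$ whose $j$th bit is $0$. Let $Z=P_b$.

Every point of $P_{j-1}$ is within $s$ of $P_j$, so $Z$ meets every ball of radius $(b+1)s$. Two points of $Z$ at distance at most $s$ cannot differ in any bit. This proves (i). By Lemma \ref{lem:basic}, distinct points of $Z$ are more than $10R$ apart.

Order vectors by length, breaking ties lexicographically, and denote this order by $\prec$. Put the tile with puncture $p$ in $K(z)$, where $z\in Z$ minimizes $z-p$. Then $|z-p|\le(b+1)s$. By induction on $j$, membership in $P_j$ is determined by the $(j+1)s$-patch. Hence $K(z)$ is determined by the $3(b+1)s$-patch at $z$ and lies in $B(z,(b+1)s+R)$. This gives (iii).

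The tile punctured at $z$ and the tiles meeting it have punctures within $2R$ of $z$, so they all belong to $K(z)$. Now fix a type $j$, and choose the puncture $p$ of type $j$ that minimizes $z-p$. Then $|z-p|\le s/10$. Suppose that its tile belongs to $K(z')$ with $z'\ne z$. Then $z'-p\prec z-p$, so $|z-z'|\le s/5$ and $z\sim_sz'$. It follows that $p'=p+z-z'$ is a puncture of type $j$. But $z-p'=z'-p\prec z-p$, contrary to the choice of $p$. This proves (ii).
\end{proof}

\begin{prop}\label{prop:zoom}
There is $C_0=C_0(d)$ such that, for every $r\ge C_0w$, there is a local tiling $\T'$ of radius $2r$, zoomed out of $\T$, with at most $CN_X(r)$ types. Its punctures lie in $Z$. Each of its tiles contains tiles of $\T$ of all types, and its type determines $X$ within distance $s$ of it.
\end{prop}
\begin{proof}
Take $C_0=2\max\{1,1/\varepsilon\}$. Color each $z\in Z$ by the $w$-patch of $X$ at $z$, and call the resulting colored set $\omega$. If $x\sim_ry$ for $X$, then $x\sim_{r/2}y$ for $\omega$. Covering balls of radius $r$ by balls of radius $r/2$, we get $N_\omega(r/2)\le CN_X(r)$.

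Apply Theorem \ref{thm:blocks} to $\omega$ at scale $r/2$. For each block, the union of the cells $K(z)$ over its points is a tile of $\T'$. Its puncture is the lexicographically least point of the block, and its type is the translation class of the colored block.

The tile has diameter at most $r/2+2w\le2r$. Each of its points $x$ is within $w$ of a point $z$ of the block. The $2r$-patch of $X$ at $x$ determines the $r/2$-patch of $\omega$ at $z$, and hence the colored block. So $\T'$ is local of radius $2r$. The remaining assertions follow from Lemma \ref{lem:cells}(ii) and (iii).
\end{proof}

\subsection{Tower systems with few boxes.}
Let $\T_0$ be the Voronoi tiling of $X$, with a large radius $R_0$. Given $\T_n$ of radius $R_n$, choose $s_{n+1},b_{n+1},w_{n+1}$ as in \eqref{eq:sb}, and choose $r_{n+1}\ge C_0w_{n+1}$. Proposition \ref{prop:zoom} gives $\T_{n+1}$, of radius $R_{n+1}=2r_{n+1}$.

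The result is a tower system with positive matrices and $t_n\le CN_X(r_n)$ for $n\ge1$. It is generating, since $s_n\to\infty$. As in \cite{AC}, the base $\bigcup_iC_{n+1,i}$ lies in $C_{n,1}$, so the diameters of the bases tend to $0$.

\begin{theorem}\label{thm:rank}
If $N=\liminf_{r\to\infty}N_X(r)<\infty$, then $\Omega$ has a generating tower system with positive transition matrices and $t_n\le CN$ for all $n$.
\end{theorem}
\begin{proof}
Since $N_X$ takes integer values, we can choose every $r_n$ with $N_X(r_n)=N$. Then discard level $0$.
\end{proof}

\begin{theorem}\label{thm:LR}
Let $X$ be linearly repetitive with constant $L\ge2$ and repulsion constant $A\le L$. Then $\Omega$ has a generating tower system with $t_n\le CL^d$, whose transition matrices are positive and have row sums at most $C(AL\log^2L)^d$.
\end{theorem}
\begin{proof}
Take $s_{n+1}=100LR_n$, the least admissible $b_{n+1}$, and $r_{n+1}=C_0w_{n+1}$. Lemma \ref{lem:basic} gives $t_n\le CL^d$. For $n\ge1$ we have
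\[
R_n\le Cb_ns_n,\qquad s_{n+1}\le CLb_ns_n .
\]
By Lemma \ref{lem:cells}(i), the punctures of $\T_n$ are at least $s_n/A$ apart. So a ball of radius $\rho\ge s_n$ contains at most $(CA\rho/s_n)^d$ of them.

Every $\sim_{s_{n+1}}$-class of punctures of $\T_n$ has a representative in $B(0,Ls_{n+1})$, which is again a puncture. There are therefore at most $(CL^3b_n)^d$ classes, and
\[
b_{n+1}\le 1+d\log_2(CL^3b_n)\le C\log L+b_n/2 .
\]
Hence $b_n\le C\log L$ for all large $n$. A tile of $\T_{n+1}$ has diameter at most $R_{n+1}$, so the number of tiles of $\T_n$ in it is at most
\[
(CAR_{n+1}/s_n)^d\le(CALb_nb_{n+1})^d .
\]
Discarding finitely many levels completes the proof.
\end{proof}

\section{The partition into blocks}\label{sec:blocks}

We now prove Theorem \ref{thm:blocks}. The blocks are made in stages $k=d,d-1,\dots,0$. Stage $k$ treats the remaining points near which $\omega$ has $k$ independent short periods. There we cut space into prisms parallel to the periods, by a random rule, and then cut each prism into pieces that are translates of one another. We keep only whole pieces. Whatever is left over passes to a later stage, which looks at a larger neighborhood.

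\subsection{Periodic extensions.}
A vector $v$ is a \emph{period of $\omega$ on $U$} if $\omega(z)=\omega(z+v)$ whenever $z,z+v\in U$. Let $V$ be a subspace, with orthogonal projection $\pi_V$. A function on a $V$-invariant set is \emph{$(V,\ell)$-periodic} if it is invariant under a lattice $\Gamma$ of $V$ having a basis of vectors of length at most $\ell$. Every point of $V$ is then within $d\ell$ of $\Gamma$. We need the following elementary fact, in the spirit of the Fine--Wilf theorem.

\begin{lemma}\label{lem:ext}
\begin{enumerate}[(i)]
\item Suppose that $V$ has a basis of periods of $\omega$ on $B(x,\rho)$, of length at most $\ell$, where $\rho\ge4d\ell$. Let $W$ be the closed $\rho/4$-neighborhood of $x+V$. Then some $(V,\ell)$-periodic function on $W$ agrees with $\omega$ on $W\cap B(x,\rho/2)$.
\item Two $(V,\ell)$-periodic functions on the same set are equal if they agree at all its points $z$ with $|\pi_V(z-x)|\le2d\ell$.
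\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\Gamma$ be generated by the given basis $(v_i)$. Two points of $B(x,\rho/2)$ that differ by an element of $\Gamma$ are joined by a path with steps $\pm v_i$ that stays within $d\ell$ of the segment between them. This path lies in $B(x,\rho)$, so $\omega$ has the same value at both points. Moreover, every point of $W$ has a $\Gamma$-translate in $B(x,\rho/2)$.

(ii) Let $\eta,\eta'$ be the functions, $\Gamma,\Gamma'$ their lattices, and $v'$ a basis vector of $\Gamma'$ of length at most $\ell$. The identity $\eta(z+v')=\eta(z)$ holds when $|\pi_V(z-x)|\le d\ell$, because there we may replace $\eta$ by $\eta'$. By $\Gamma$-invariance it holds everywhere. So both functions are $\Gamma'$-invariant, and they agree on a set that meets every $\Gamma'$-orbit.
\end{proof}

\subsection{The construction.}
For $0\le k\le d+1$, put
\[
\rho_k=100^{-k}\,\frac r2,\qquad h_k=(4d)^{k-d}\,\frac{\rho_{d+1}}{100},\qquad \ell_k=\frac{h_k}d .
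\]
For $k\le d$ we have $\ell_{k+1}=4h_k$ and $h_k\le\rho_{k+1}/100$. All ratios $r/h_k$ depend only on $d$. Define $\varepsilon$ by $\varepsilon r=h_0/4$.

Call a point $x$ \emph{$(k,\rho)$-periodic} if $\omega$ has $k$ linearly independent periods of length at most $\ell_k$ on $B(x,\rho)$. Every point is $(0,\rho)$-periodic, and no point is $(d+1,\rho)$-periodic.

\begin{proof}[Proof of Theorem \ref{thm:blocks}.]
We construct pairwise disjoint blocks in stages $k=d,\dots,0$. Write $U_k$ for the union of the blocks of stages at least $k$, so that $U_{d+1}=\emptyset$. We shall ensure the following.
\begin{enumerate}[(H1)]
\item $U_k$ contains every $(k,\rho_k)$-periodic point of $Z$.
\item Blocks of stage $k$ have diameter at most $4h_k$. If $x$ lies in one and $x\sim_{2\rho_k}y$, then its translate by $y-x$ is a block of stage $k$.
\item Up to translation, there are at most $CN_\omega(r)$ colored blocks of stage $k$.
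\end{enumerate}
This proves the theorem, since $U_0=Z$ and $2\rho_k\le r$.

Fix $k$, assume that the stages above $k$ are complete, and write $h=h_k$ and $\sigma=3\rho_{k+1}$. By (H2), membership in $U_{k+1}$ is determined by the $2\rho_{k+1}$-patch. Call a point of $Z\setminus U_{k+1}$ \emph{eligible} if it is $(k,\rho_k/2)$-periodic, and \emph{active} if it is $(k,\rho_k)$-periodic.

\medskip\noindent\textbf{Step 1. Flats.}
For an eligible point $x$, let $V(x)$ be the span of $k$ periods that show its eligibility. Since $x\notin U_{k+1}$, property (H1) at stage $k+1$ gives:
\begin{equation}\label{eq:star}
\text{every period on $B(x,\rho_{k+1})$ of length at most $4h$ lies in $V(x)$.}
\end{equation}
Thus $V(x)$ does not depend on the chosen periods, and $V(x)=V(x')$ for eligible points with $|x-x'|\le10h$.

By Lemma \ref{lem:ext}, there is a unique $(V(x),\ell_k)$-periodic function $\eta_x$ on the $\rho_k/8$-neighborhood of $x+V(x)$ that agrees with $\omega$ at the points of its domain in $B(x,\rho_k/4)$. For $x,x'$ as above, part (ii) of the lemma shows that $\eta_x$ and $\eta_{x'}$ agree on their common domain. So when we work within $5h$ of a given eligible point, we may write simply $V$ and $\eta$.

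A \emph{flat} is a set $F=z+V$ with $\eta(z)\ne0$. We only use flats within $10h$ of the point under consideration. The closed $\sigma$-neighborhood $F^\sigma$ of such a flat lies in the domain of $\eta$. The \emph{kind} of $F$ is the translation class of the pair $(F,\eta|_{F^\sigma})$. By finite local complexity, there are finitely many kinds.

We claim that distinct flats $F,F'$ within $3h/2$ of an eligible point $x$ have distinct kinds. Otherwise some translation $u\notin V$ carries $(F,\eta|_{F^\sigma})$ to the corresponding pair for $F'$. Adding a period of $\eta$ to $u$, we may assume that $|\pi_Vu|\le d\ell_k=h$. Then $|u|\le4h$. The ball $B(x,\rho_{k+1})$ lies in $F^\sigma$, and $\eta=\omega$ on it. So $u$ is a period of $\omega$ on this ball, contradicting \eqref{eq:star}.

\medskip\noindent\textbf{Step 2. Choosing a flat.}
View flats as points of $\RR^d/V$. Let $\lambda(F)>0$ be the volume of the set of points of $\RR^d/V$ that are within $h/4$ of $F$ and are not closer to another flat. For $k=d$ there is just one flat, and we put $\lambda(F)=1$. The weight $\lambda(F)$ depends only on the kind of $F$.

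Attach to each kind an independent exponential random variable, its \emph{clock}, whose rate is its weight. For an eligible point $x$, let $F(x)$ be the flat with the smallest clock among those within distance $h$ of $x$. By Step 1, this is almost surely well defined.

Fix an eligible point $x_0$. We claim that
\begin{equation}\label{eq:seven}
\mathbb E\,\#\{F(x): x\in B(x_0,h/2)\text{ eligible}\}\le7^d .
\end{equation}
Let $\mathcal I$ and $\mathcal O$ be the sets of flats within $h/2$ and within $3h/2$ of $x_0$, respectively. The flats in $\mathcal O$ have distinct kinds, and hence independent clocks. A flat $F$ counted in \eqref{eq:seven} belongs to $\mathcal O$ and has the smallest clock in $\mathcal I\cup\{F\}$. This event has probability at most $\lambda(F)/\lambda(\mathcal I)$, where $\lambda(\mathcal I)$ is the total weight of $\mathcal I$. So the expectation is at most $\lambda(\mathcal O)/\lambda(\mathcal I)$.

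Since $Z$ meets every ball of radius $h/4$, the sets defining the weights of $\mathcal I$ cover a ball of radius $h/4$ in $\RR^d/V$. Those of $\mathcal O$ overlap only in null sets and lie in a ball of radius $7h/4$. This proves \eqref{eq:seven}.

\medskip\noindent\textbf{Step 3. Cutting along a flat.}
For each kind, fix a representative pair and a point on its flat. The \emph{anchors} of a flat $F$ of this kind are the images of that point under all translations carrying the representative to $(F,\eta|_{F^\sigma})$. They form a coset of the group
\[
G(F)=\{u\in V:\ \eta(z+u)=\eta(z)\text{ for all }z\in F^\sigma\}.
\]
This group is discrete, because the support of $\eta$ is locally finite and meets $F$. It contains a lattice with a basis of vectors of length at most $\ell_k$.

For an eligible point $x$, let $a(x)$ be the anchor of $F(x)$ nearest to $x$, with ties broken lexicographically. Then $|a(x)-x|\le2h$. If $a(x)=a(x')$, then $|x-x'|\le4h$, so $V(x)=V(x')$ and $F(x)=F(x')$.

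The \emph{blocks of stage $k$} are the fibers of the map $a$ that contain an active point. Every active point is eligible, so (H1) holds. The $\rho_k$-patch at $x$ determines whether $x$ is eligible or active, and it determines the vector $a(x)-x$. Fibers have diameter at most $4h\le\rho_k$, so (H2) holds.

\medskip\noindent\textbf{Step 4. Counting blocks.}
Let $x_0$ be active, and let $x,x'\in B(x_0,h/2)$ be active points with $F(x)=F(x')=F$. We show that their colored blocks differ by the translation $u=a(x')-a(x)\in G(F)$.

Let $z$ be in the block of $x$. Both $z$ and $z+u$ lie in $B(x_0,5h)$ and within $h$ of $F$. The balls of radius $2\rho_{k+1}$ around them lie in $F^\sigma$, and $\eta=\omega$ on these balls. Hence $z\sim_{2\rho_{k+1}}z+u$. So $z+u$ belongs to $Z\setminus U_{k+1}$ and has the same color as $z$. It is eligible, because $B(z+u,\rho_k/2)\subseteq B(x_0,\rho_k)$ and $x_0$ is active.

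Since $u\in V$, the same flats are within $h$ of $z$ and of $z+u$. Thus $F(z+u)=F(z)=F$. The anchors of $F$ are invariant under $u$, so $a(z+u)=a(z)+u=a(x')$. Therefore $z+u$ is in the block of $x'$. The reverse inclusion follows by symmetry.

Now take $N_\omega(r)$ balls as in the definition of the covering number, and cover them by $CN_\omega(r)$ sets of diameter at most $h/2$. In each of these sets that contains an active point, choose one. This choice does not depend on the clocks of stage $k$. By \eqref{eq:seven} and what we have just shown, the blocks of the active points in all these sets fall into at most $7^dCN_\omega(r)$ translation classes on average. Fix values of the clocks for which this bound holds.

Every block of stage $k$ contains an active point. That point is $\sim_r$-equivalent to a point of one of the sets, which is then also active. By (H2), their colored blocks are translates of each other. This proves (H3).
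\end{proof}

\section{Invariant functionals induced by a tower system}\label{sec:func}

Let $X$ be aperiodic and repetitive. A linear functional $J$ on the locally constant real functions on $\Omega^0$ is \emph{invariant} if $J(\mathbf 1_E)=J(\mathbf 1_{E-v})$ whenever $E$ and $E-v$ are clopen subsets of $\Omega^0$. Transverse invariant measures are examples, but we do not require $J$ to be positive or bounded. The next lemma is the usual estimate of coinvariants by the number of towers.

\begin{lemma}\label{lem:func}
For every generating tower system, the space of invariant functionals has dimension at most $\liminf t_n$.
\end{lemma}
\begin{proof}
Let $J_1,\dots,J_q$ be linearly independent invariant functionals. Choose $f_1,\dots,f_q$ so that the matrix $(J_a(f_b))$ is invertible. For all large $n$, the points $x\in Y$ within distance $1$ of $D_{n,i}$, and the values $f_b(Y-x)$ at these points, do not depend on $Y\in C_{n,i}$.

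The boundary of an open set is nowhere dense. So we can choose $|\xi|<1$ such that $x+\xi\notin\partial D_{n,i}$ for every $i$ and each of these finitely many points $x$. Let $E_i$ be the set of those points with $x+\xi\in D_{n,i}$.

For $Y\in\Omega^0$, the point $\xi$ then lies in the interior of exactly one tile of level $n$. Hence the compact sets $C_{n,i}-x$, for $1\le i\le t_n$ and $x\in E_i$, partition $\Omega^0$, and so they are clopen. Each $f_b$ is constant on each of them. By invariance, $J_a(\mathbf 1_{C_{n,i}-x})$ is a number $c_{a,i}$ independent of $x$. Thus
\begin{equation}\label{eq:factor}
J_a(f_b)=\sum_{i=1}^{t_n}c_{a,i}\sum_{x\in E_i}f_b(C_{n,i}-x),
\end{equation}
and the matrix has rank at most $t_n$.
\end{proof}

For linearly repetitive sets, the hull is uniquely ergodic \cite{LP,AC}. Under the weaker hypothesis of Theorem \ref{thm:rank} we get the following. Its first assertion is a counterpart in $\RR^d$ of a theorem of Boshernitzan \cite{Bo}.

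\begin{cor}
If $N=\liminf N_X(r)<\infty$, then $\Omega$ has at most $CN$ ergodic invariant probability measures. For every transverse invariant measure $\nu$, the patch frequencies $\nu(E)$, with $E\subseteq\Omega^0$ clopen, span a $\mathbb Q$-vector space of dimension at most $CN$.
\end{cor}
\begin{proof}
Distinct ergodic measures induce linearly independent transverse measures, so Theorem \ref{thm:rank} and Lemma \ref{lem:func} give the first assertion. As in \eqref{eq:factor}, any finitely many frequencies are integer combinations of the $t_n$ numbers $\nu(C_{n,i})$ when $n$ is large. This gives the second.
\end{proof}

\section{Optimality of the bound and of the hypothesis}\label{sec:examples}

In both examples, $\Omega^0$ is identified with a $\ZZ^d$-subshift, and the shifts move the origin from one point of the Delone set to another. If $E$ and $E-v$ are clopen in $\Omega^0$, then the shift that realizes translation by $v$ is locally constant on $E$. Hence every shift-invariant functional is invariant in the sense of Section \ref{sec:func}.

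\begin{theorem}\label{thm:sharp}
For every $L\ge C$ there is an aperiodic Delone set in $\RR^d$, linearly repetitive with constant $L$ and with repulsion constant $C$, such that every generating tower system has $t_n\ge cL^d$ for all large $n$. If the transition matrices are positive, their row sums are also at least $cL^d$ for all large $n$.
\end{theorem}
\begin{proof}
Let $\varphi$ be the golden mean, $p\ge2$ an integer, and $m=p^2$. The points of
\[
\mathcal B=\{(a+b\varphi)/p:\ 0\le a,b<p\}\subseteq\RR/\ZZ
\]
lie in $m$ distinct orbits of the rotation by $\varphi$. They cut the circle into $m$ half-open arcs of length at most $1/2$. Let $\Sigma$ be the subshift generated by the itineraries of the rotation through these arcs. Assign distinct numbers in $[1,2]$ to the arcs, and let $X_1\subseteq\RR$ have its successive gaps given by an itinerary.

The words of length $n$ correspond to the arcs cut out by the points $\beta-j\varphi$, with $\beta\in\mathcal B$ and $0\le j<n$. We use two standard properties of $\varphi$. First, $|a+b\varphi|\ge c/(1+|b|)$ for integers $(a,b)\ne(0,0)$. Second, any $n$ consecutive points of an orbit meet every arc of length $C/n$.

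The difference of two cut points has the form $(a+b\varphi)/p$ with $|b|<pn$. So the arcs have lengths between $c/(mn)$ and $C/n$. It follows that every word of length $n$ occurs in every word of length $Cmn$, and that two occurrences of it are at least $cn$ apart. Therefore $X=X_1^d$ is aperiodic, is linearly repetitive with constant $Cm$, and has repulsion constant $C$. Its canonical transversal is $\Sigma^d$.

A locally constant function $f$ on $\Sigma$ defines a step function on the circle. For $\beta\in\mathcal B$, let $J_\beta(f)$ be the sum of its jumps at the points of $\beta+\varphi\ZZ$. This functional is shift invariant. The indicator $f_\beta$ of the arc $[0,\beta)$ is a function of one letter, and
\[
J_\beta(f_{\beta'})=-\delta_{\beta\beta'}\qquad(\beta,\beta'\in\mathcal B\setminus\{0\}).
\]
Tensor products of these functionals give $(m-1)^d$ linearly independent invariant functionals on $\Sigma^d$. By Lemma \ref{lem:func}, $t_n\ge(m-1)^d$ for all large $n$.

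It remains to take the largest $p$ with $Cp^2\le L$. Finally, a row of a positive matrix $M_n$ has sum at least $t_{n-1}$.
\end{proof}

These sets have $N_X(r)\le CL^d$ for large $r$. So the linear dependence on $N$ in Theorem \ref{thm:rank} is optimal as well.

\begin{theorem}\label{thm:counter}
For every $d\ge2$ there is an aperiodic repetitive Delone set in $\RR^d$, of complexity $O(r^d)$, whose invariant functionals form a space of infinite dimension. In particular, $t_n\to\infty$ for every generating tower system of its hull.
\end{theorem}
\begin{proof}
We start with $d=2$. Let $v_2$ be the $2$-adic valuation, with $v_2(0)=\infty$. For $a\ge0$, the sequence
\[
u_a(i)=\min\{v_2(i),a\}\bmod2\qquad(i\in\ZZ)
\]
has least period $2^a$. The function $\kappa(m)=v_2(m+1)$, $m\ge0$, takes every nonnegative integer value infinitely often. Define $x^a\in\{0,1\}^{\ZZ^2}$ by
\[
x^a(i,0)=u_a(i),\qquad x^a(i,j)=u_{\kappa(v_2(j))}(i)\quad(j\ne0).
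\]

Suppose that $\kappa(m)=a$. The strip $|j|<2^m$ of $x^a$ is horizontally periodic. It appears in every $x^b$, centered at each row whose index has valuation $m$. Hence all the $x^a$ belong to one minimal subshift $\Xi$. The least periods of the rows of $x^0$ are unbounded. This rules out a period vector with nonzero second coordinate, and also a nonzero horizontal period. So $x^0$ is aperiodic.

Next we count the $n\times n$ patterns for $n=2^s$, $s\ge1$. Put $K=\lfloor\log_2s\rfloor$, and fix the vertical position of the window modulo $n$. Exactly one row of the window has index divisible by $n$, and it carries some $u_a$. The other rows carry sequences $u_{a'}$ with $a'\le K$, which are determined by the vertical position.

If $a\le s$, the pattern is determined by $a$ and the horizontal position modulo $2^{\max\{a,K\}}$. If $a>s$, it is determined by the horizontal position modulo $n$ and the value of $u_a$ in the one column whose index is divisible by $n$. So the number of patterns is at most
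\[
n\Big(\sum_{a=0}^s2^{\max\{a,K\}}+2n\Big)=O(n^2).
\]

Let $T$ denote the shift action. For $a\ge1$ and a locally constant function $f$ on $\Xi$, put
\[
J_a(f)=\sum_{j\in\ZZ}\ \lim_{I\to\infty}\frac1I\sum_{i=1}^I\big(f(T^{(i,j)}x^a)-f(T^{(i,j)}x^0)\big).
\]
The summand is periodic in $i$. It vanishes for all large $|j|$, because $x^a$ and $x^0$ differ only in row $0$. So $J_a$ is well defined and shift invariant.

If $f$ depends only on row $0$, then $J_a(f)=\mu_a(f)-\mu_0(f)$, where $\mu_a$ is the uniform measure on the orbit of $u_a$. These finite orbits are pairwise disjoint. Hence the $J_a$ are linearly independent.

Now let $X=\{z+\tfrac14x^0(z)e_1:z\in\ZZ^2\}$. Both symbols occur in every large ball, so the configuration can be recovered locally from $X$. Thus $X$ is aperiodic and repetitive, has complexity $O(r^2)$, and has canonical transversal $\Xi$.

For $d>2$, take $X\times X_1^{d-2}$, where $X_1$ is the set of Theorem \ref{thm:sharp} with $p=2$. The set $X_1$ has linear complexity, and we tensor each $J_a$ with $d-2$ copies of a nonzero $J_\beta$. The last assertion of the theorem follows from Lemma \ref{lem:func}.
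\end{proof}

\begin{remark}
The hull in Theorem \ref{thm:counter} is homeomorphic to the suspension of a $\ZZ^d$-subshift. The top \v Cech cohomology of such a suspension is the group of coinvariants \cite{FH}. Shift-invariant functionals are linear forms on the real coinvariants, so $\check H^d(\Omega;\mathbb Q)$ has infinite dimension.
\end{remark}

\end{document}
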